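\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,enumitem,amssymb}
\numberwithin{equation}{section}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Prob}{\mathbb{P}}
\newcommand*{\Qc}{\mathcal{Q}}
\newcommand*{\dee}{\,\mathrm{d}}
\newcommand*{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{res}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{The lower critical dimension for unidirectional Cucker--Smale flocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cucker--Smale system in the thermodynamic limit. The agents start on a lattice box of unit density in \(\R^d\), with independent Gaussian velocities along a common axis, and nothing is rescaled with their number. We determine in every dimension whether a fixed coupling strength can gather most agents in one flock with high probability. For the protocol \((1+|x|^2)^{-\beta}\) this is possible if and only if \(d=1\) and \(\beta<5/4\), or \(d=2\) and \(\beta\le2\), or \(d\ge3\). For a protocol of finite range it is possible if and only if \(d\ge3\).

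The proofs use a gradient flow structure to express the flocks through ground states of a random-field model. On the line and above the critical exponent, we also show that the dynamics converges to sticky particle dynamics with white noise initial velocity, and that the flock sizes have a Poisson--Dirichlet limit.
\end{abstract}

\maketitle

\section{Introduction}
We consider \(N=n^d\) agents, labeled by \(\Lambda=\{1,\dots,n\}^d\), whose positions and velocities in \(\R^d\) solve the Cucker--Smale system
\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=K\sum_{j\in\Lambda}\phi(x_i-x_j)(v_j-v_i).
\end{equation}
The constant \(K>0\) is the coupling strength. The communication protocol \(\phi\) is either that of Cucker and Smale \cite{CS},
\[
\phi(x)=(1+|x|^2)^{-\beta},\qquad 0<\beta<\infty,
\]
or it has \emph{finite range}. By the latter we mean that \(\phi\) is nonnegative, radial, nonincreasing, Lipschitz and compactly supported, and positive for \(|x|=1\). In this case we write \(\beta=\infty\). With \(e=(1,0,\dots,0)\), the initial data are
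\begin{equation}\label{eq:data}
x_i(0)=i,\qquad v_i(0)=\xi_i e,\qquad \xi_i\ \text{independent standard Gaussians}.
\end{equation}
The velocities stay parallel to \(e\), so the motion is \emph{unidirectional} in the sense of Lear and Shvydkoy \cite{LS}. Agents may overtake one another, and no collision rule is imposed. A common drift can be added to the velocities, and a standard deviation \(\sigma\) in \eqref{eq:data} amounts to replacing \(K\) by \(K/\sigma\).

We let \(n\to\infty\) with \(K\) and \(\phi\) fixed. For a protocol of finite range, each agent thus starts with a bounded number of neighbors in an arbitrarily large group. Can such local interactions hold the group together for all time?

\subsection{Earlier work}
We recall two lines of research on which the question builds.

\subsubsection{Flocking criteria}
For \(\beta\le1/2\), every solution of \eqref{eq:CS} has bounded diameter and aligns \cite{CS,HL}. For faster decay, the standard criterion \cite{HL,CFRT} compares the spread of the velocities with \(KN\) times the integral of \(\phi\) beyond the initial diameter. For the data \eqref{eq:data} it applies when \(\beta<(d+1)/2\), and it says nothing about protocols of finite range. Short-range interactions have been treated through connectivity estimates, both for deterministic \cite{MPT} and for random configurations \cite{CLG,CL}. These works allow velocities in all directions and prove that the entire group flocks. In the units of \eqref{eq:CS}, their conditions become more restrictive as the group grows.

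\subsubsection{First-order reductions and sticky particles}
On the line, \eqref{eq:CS} can be integrated once, and its asymptotic clusters can then be computed from the data \cite{HPZ,HKPZ}. Leslie and Tan \cite{LT1,LT2} built a theory of sticky solutions to the Euler-alignment system on this reduction. Galtung \cite{G} showed that these solutions are gradient flows of a convex functional, and explained the convex envelope that governs their clusters through the projection formula of Natile and Savar\'e \cite{NS}. Adeleke and Leslie \cite{AL} have extended the sticky theory to unidirectional flows in \(\R^d\), and proved flocking when the lateral communication reaches across the whole group.

\subsection{The aim of this paper}
We first describe the mechanism and then the results.

\subsubsection{A random-field analogy}
The convex structure used in \cite{G} persists for unidirectional solutions of \eqref{eq:CS} in any dimension. The role of the convex envelope is then taken by a minimum cut. Roughly speaking, a set \(S\) of agents breaks away when its excess momentum is larger than the total impulse that the other agents can exert on it. For a macroscopic set, the excess momentum has order \(n^{d/2}\). The available impulse has order \(Kn^{d-1}\) for short-range communication, and \(Kn^{2d+1-2\beta}\) for a slowly decaying tail.

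This is the competition in the argument of Imry and Ma \cite{IM} for the random-field Ising model. That model is ordered for weak disorder if \(d\ge3\) \cite{Im,BK} and never if \(d\le2\) \cite{AW}; see \cite{COP} for long-range couplings on the line, and \cite{SM} for related arguments on oscillator lattices. Those theorems do not apply here. Our couplings are not symmetric and do not decay in the direction \(-e\), and the boundary of the group is free. We do borrow two ideas from this area: the multiscale union bound of \cite{Ch,FFS}, and the use of shear invariance to control a random interface, as in \cite{DEHP,DEP,OPW}.

\subsubsection{Aim and main results}
If \(\beta>(d+1)/2\), some agents on the boundary can escape whatever the value of \(K\), see Remark \ref{rem:boundary}. We therefore ask about the largest flock.

\begin{dfn}[Giant flocks]
Agents \(i\) and \(j\) belong to the same \emph{flock} if \(\sup_{t\ge0}|x_i(t)-x_j(t)|<\infty\). Let \(M_n\) be the fraction of all agents that lie in the largest flock. We say that \emph{giant flocks form} if for each \(\varepsilon>0\) there is a \(K\), independent of \(n\), such that \(\Prob(M_n\ge1-\varepsilon)\to1\) as \(n\to\infty\).
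\end{dfn}

Agents in the same flock have the same limit velocity. Our aim is to decide, for every \(d\) and \(\beta\), whether giant flocks form.

\begin{res}[Critical exponents]\label{res:1}
Giant flocks form if and only if
\[
d=1\ \text{and}\ \beta<\tfrac54,\qquad\text{or}\qquad d=2\ \text{and}\ \beta\le2,\qquad\text{or}\qquad d\ge3.
\]
In particular, communication of finite range produces giant flocks if and only if \(d\ge3\).
\end{res}

The positive part is Theorem \ref{thm:giant}. For \(d\ge3\) it says that, with probability tending to one, a single flock contains all but a fraction \(C/K\) of the agents. To our knowledge, this is the first flocking theorem for \eqref{eq:CS} with finite range in which the density, the variance of the velocities and the coupling are all independent of \(N\).

The negative part is Theorem \ref{thm:fragment}. In the remaining cases, however large \(K\) is and however small \(\varepsilon\) is, there is a probability bounded away from zero that no flock contains a fraction \(\varepsilon\) of the agents. The hardest case is the plane, where the two sides of the Imry--Ma competition have the same order.

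\begin{res}[Emergence of sticky dynamics]
Let \(d=1\) and \(\beta>5/4\). On the length scale \(n\) and the time scale \(n^{3/2}\), the system converges to the sticky particle solution of the pressureless Euler system with white noise initial velocity. The relative flock sizes converge to the Poisson--Dirichlet law with parameter one.
\end{res}

The limit depends neither on \(K\) nor on \(\phi\). The stickiness that is imposed in \cite{LT1,G} is here a consequence of the alignment dynamics. Details are in Theorem \ref{thm:sticky}.

Section \ref{s:cut} derives the minimum cut description, and Section \ref{s:aux} collects geometric and probabilistic estimates. Giant flocks are treated in Section \ref{s:giant}, fragmentation in Section \ref{s:fragment}, and the sticky limit in Section \ref{s:sticky}.

Our method needs the velocities to be parallel, and we make no claim for velocities in arbitrary directions. We also leave open what happens for small \(K\) when \(d\ge3\) and \(\beta>1+d/2\), or when \(d=\beta=2\).

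\section{Limit velocities and minimum cuts}\label{s:cut}
Since \(M_n=1\) for \(\beta\le1/2\), we assume from now on that \(\beta>1/2\). Solutions are global because \(\max_i|v_i|\) does not increase. We regard \(v_i\) as a scalar and write \(x_i=i+y_ie\). For a vector \(w=(w_i)\) and a finite set \(S\) of labels, we write \(w(S)=\sum_{i\in S}w_i\). Define
\[
J(z)=\int_0^\infty\phi(z+se)\dee s\quad(z\in\R^d),\qquad m(q)=\int_\R\phi(s,q)\dee s\quad(q\in\R^{d-1}).
\]
The function \(a\mapsto J(a,q)\) is nonincreasing and tends to zero as \(a\to+\infty\), and
\begin{equation}\label{eq:Jm}
J(a,q)+J(-a,-q)=m(q),\qquad J(0,q)=\tfrac12m(q).
\end{equation}
Moreover, \(J(z)>0\) for \(|z|=1\), and \(m(q)>0\) for \(|q|\le1\).

The time derivative of \(J(x_j-x_i)\) is \(-\phi(x_i-x_j)(v_j-v_i)\). Hence \eqref{eq:CS} integrates to
\begin{equation}\label{eq:first}
\dot y_i=\xi_i+K\sum_{j\in\Lambda}\big[J(j-i)-J(x_j-x_i)\big].
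\end{equation}
The Jacobian of the right-hand side is minus a weighted graph Laplacian, so \eqref{eq:first} is the gradient flow of a convex function. The number \(KJ(j-i)\) bounds the momentum that \(j\) can pass to \(i\). Accordingly, we define the \emph{capacity} and the \emph{energy} of \(S\subset\Lambda\) by
\[
\Capa(S)=\sum_{i\in S,\ j\in\Lambda\setminus S}J(j-i),\qquad H(S)=\xi(S)+K\Capa(S).
\]
When \eqref{eq:first} is summed over \(S\), the terms inside \(S\) cancel by \eqref{eq:Jm}, and we obtain
\begin{equation}\label{eq:momentum}
v(S)=H(S)-K\sum_{i\in S,\ j\in\Lambda\setminus S}J(x_j-x_i)\qquad\text{for all }t\ge0.
\end{equation}

\begin{prp}[Minimum cuts]\label{prp:cut}
For every \(\xi\in\R^\Lambda\) the limits \(u_i=\lim_{t\to\infty}v_i(t)\) exist, and:
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(u(S)\le H(S)\) for all \(S\subset\Lambda\), with equality for the sublevel sets \(\{u<h\}\) and \(\{u\le h\}\), \(h\in\R\).
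\item Both \(\{u<h\}\) and \(\{u\le h\}\) minimize \(S\mapsto H(S)-h|S|\).
\item For Lebesgue-almost every \(\xi\), the flocks are the level sets of \(u\).
\end{enumerate}
\end{prp}

The existence of the limits is a known property of symmetric consensus systems \cite{HT}. Part (b) says that \(u\) solves a total variation denoising problem with datum \(\xi\), cf.\ \cite{Cha}.

\begin{proof}
If \(S\) consists of \(k\) slowest agents at some time, then \(\dot v(S)\ge0\) at that time. The sum of the \(k\) smallest velocities is therefore nondecreasing, and it is bounded. Thus the ordered velocities converge. Each \(v_i\) is continuous and approaches a finite set, so it converges too.

The inequality in (a) follows from \eqref{eq:momentum} and \(J\ge0\). If \(S\) is a sublevel set, then \(y_j-y_i\to+\infty\) for \(i\in S\) and \(j\notin S\), which gives equality. For (b), note that \(H(S)-h|S|\ge\sum_{i\in S}(u_i-h)\). The two sublevel sets minimize the right-hand side and give equality.

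Agents with different limit velocities lie in different flocks. Conversely, suppose that \(u_{i_0}=u_{j_0}=h\) and that \(y_{j_0}-y_{i_0}\to+\infty\) along a sequence of times tending to infinity. Pass to a subsequence on which all differences \(y_j-y_i\) converge in \([-\infty,\infty]\), and let \(T\) be the set of \(i\) for which \(y_i-y_{i_0}\) does not tend to \(+\infty\). With \(S^-=\{u<h\}\) and \(S^+=\{u\le h\}\), we have \(S^-\subsetneq T\subsetneq S^+\), and \eqref{eq:momentum} gives \(u(T)=H(T)\). Hence
\[
\frac{H(T)-H(S^-)}{|T\setminus S^-|}=h=\frac{H(S^+)-H(T)}{|S^+\setminus T|}.
\]
For each of the finitely many possible triples \((S^-,T,S^+)\), this is a nontrivial affine condition on \(\xi\). This proves (c).
\end{proof}

\begin{rem}[Escape from the boundary]\label{rem:boundary}
If \(\beta>(d+1)/2\), then \(\Capa(\{i\})\le C\) for every label \(i\) with first coordinate \(1\), so that \(u_i\le\xi_i+CK\). If all agents flock, then \(u_i=\xi(\Lambda)/N\), which tends to zero in probability. Hence \(\Prob(M_n=1)\to0\) if \(d\ge2\), and \(\limsup\Prob(M_n=1)<1\) if \(d=1\).
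\end{rem}

\section{Auxiliary results}\label{s:aux}
In this section and the next, \(C\) and the constants implied by \(\lesssim\) depend only on \(d\) and \(\phi\), and \(n\) is large.

Put \(D=d-1\) and \(P=\{1,\dots,n\}^D\), where \(P\) is a single point if \(d=1\). We write labels as \(i=(a,p)\) and call \(p\in P\) the \emph{lane} of \(i\). For \(S\subset\Lambda\), let \(S_p\) be the part of \(S\) in lane \(p\), and define the \emph{heights} and the \emph{packed version} of \(S\) by
\[
k_p=|S_p|,\qquad S^*=\{(a,p)\in\Lambda: a\le k_p\}.
\]
An \emph{inversion} in lane \(p\) is a pair \(a'<a\) with \((a,p)\in S\) and \((a',p)\notin S\). Let \(I_p\) be the number of these, and \(I=\sum_pI_p\). If \(r\) elements of \(S_p\) lie above \(k_p\), then \(r\) sites outside \(S_p\) lie at or below \(k_p\). Therefore
\begin{equation}\label{eq:inv}
|S_p\sd S_p^*|\le2\sqrt{I_p}.
\end{equation}

For \(\ell=1,2,4,\dots\), cut \(\{1,\dots,n\}\) after the points \(\ell,2\ell,\dots,(\lfloor n/\ell\rfloor-1)\ell\). These partitions are nested. The pieces have lengths in \([\ell,2\ell)\) when \(\ell\le n\), and there is only one piece when \(\ell>n/2\). Products of pieces are called \(\ell\)-\emph{blocks}, of \(\Lambda\) or of \(P\). We write \(B\sim B'\) if two such blocks share a face.

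\subsection{Lower bounds for the capacity}
The first bound shows that a cut resists bending quadratically. The second is an isoperimetric inequality.

\begin{lem}\label{lem:cap}
Let \(S\subset\Lambda\) and \(\theta=|S|/N\). Then
\begin{equation}\label{eq:elastic}
\Capa(S)\gtrsim I+\sum_{p,q\in P}m(p-q)(k_p-k_q)^2,
\end{equation}
and
\begin{equation}\label{eq:iso}
\Capa(S)\gtrsim\theta(1-\theta)\,n^D\lambda_n,\qquad
\lambda_n=\begin{cases}n^{d+2-2\beta},&2\beta<d+2,\\ \log n,&2\beta=d+2,\\ 1,&2\beta>d+2.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
A pair \((a,p)\in S\), \((a',q)\notin S\) with \(a'\le a\) contributes at least \(m(p-q)/2\) to the capacity. For \(p=q\) there are \(I_p\) such pairs. Suppose that \(k_p>k_q\). The \(r\)th smallest element of \(S_p\) has \(a\ge r\), and lane \(q\) has at least \(r-k_q\) sites outside \(S\) with \(a'\le r\). Summing over \(k_q<r\le k_p\), we find at least \((k_p-k_q)^2/2\) pairs. This proves \eqref{eq:elastic}.

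For \(\beta<\infty\) and \(z\in\Z^d\setminus\{0\}\), integration over \(0\le s\le|z|\) gives \(J(z)\gtrsim|z|^{1-2\beta}\). Hence \(\Capa(S)\gtrsim n^{1-2\beta}\theta(1-\theta)N^2\), which is the first case of \eqref{eq:iso}.

For the other cases, let \(\ell\le n/2\). For \(\ell\)-blocks \(B,B'\) of \(\Lambda\), let \(\rho(B,B')\) be the probability that exactly one of two independent uniform points of \(B\) and \(B'\) belongs to \(S\). This quantity satisfies the triangle inequality. Join any two blocks by a path that changes the coordinates in order, and join a block to itself through a neighbor. Each adjacent pair lies on \(O((n/\ell)^{d+1})\) of these paths. Thus
\[
\theta(1-\theta)\lesssim(n/\ell)^{-2d}\sum_{B,B'}\rho(B,B')\lesssim(n/\ell)^{1-d}\sum_{B\sim B'}\rho(B,B').
\]
It follows that at least a constant times \(\theta(1-\theta)\ell^{d+1}n^D\) pairs \(i\in S\), \(j\notin S\) lie in adjacent \(\ell\)-blocks. Taking \(\ell=1\) gives the third case. If \(2\beta=d+2\), then \(J(z)\gtrsim\sum_{\ell\ge|z|/(4d)}\ell^{-d-1}\), and summation over the dyadic scales gives the second case.
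\end{proof}

\subsection{Uniform bounds for the random field}
We next bound the momentum of all sets at once in terms of
\[
Y=Y(S)=1+n^{-D}\Capa(S).
\]

\begin{prp}\label{prp:field}
With probability tending to one, every \(S\subset\Lambda\) satisfies
\begin{equation}\label{eq:pack}
|\xi(S)-\xi(S^*)|\lesssim\begin{cases}Y^{3/4}\sqrt{\log n},&d=1,\\ n^DY^{3/4},&d\ge2,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:chain}
|\xi(S^*)|\lesssim\begin{cases}\sqrt{n\log n},&d=1,\\ nY^{1/2}\log n,&d=2,\\ n(Y+\log n),&d=2\text{ and }\beta=2,\\ n^DY^{1/2},&d\ge3.\end{cases}
\end{equation}
\end{prp}
\begin{proof}
We use two elementary facts.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If a family consists of at most \(\exp(R)\) centered Gaussians of variance at most \(V\), then all of them are bounded in absolute value by \(2\sqrt{VR}\), except with probability \(2\exp(-R)\).
\item For \(t\ge1\), at most \(\exp(CtL)\) vectors \(z\in\Z^L\) satisfy \(|z|_1\le tL\). This follows from \(\sum_z\exp(-|z|_1)\le\exp(CL)\).
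\end{enumerate}
We apply (i) to families indexed by an integer \(t\ge1\) and by at most \(C\log n\) scales, always with \(R\ge t+\log n\). The total failure probability is then \(O(n^{-1}\log n)\).

\textit{Step 1: packing.} Consider the sets with \(Y\le t\). By \eqref{eq:elastic},
\[
I+\sum_{p\sim q}(k_p-k_q)^2\lesssim tn^D.
\]
The heights are determined by one value and by their integer increments along a fixed spanning tree of \(P\). Given \(k_p\) and \(I_p\), the set \(S_p\) is determined by a partition of the integer \(I_p\), which records for each element the number of vacant sites below it. There are at most \(2^{I_p}\) such partitions. By (ii), the number of sets is therefore at most \(\exp(C(tn^D+\log n))\). By \eqref{eq:inv}, the variance of \(\xi(S)-\xi(S^*)\) is
\[
|S\sd S^*|\le2\sqrt{n^DI}\lesssim n^D\sqrt t.
\]
Now (i) gives \eqref{eq:pack}.

\textit{Step 2: chaining.} For \(d=1\), \eqref{eq:chain} follows directly from (i), so let \(D\ge1\). For a height function \(k\), let \(W(k)\) be the sum of \(\xi\) over \(\{a\le k_p\}\). Let \(k_B\) be the mean of \(k\) over an \(\ell\)-block \(B\) of \(P\), and set \(k^\ell=\ell\lfloor k_B/\ell\rfloor\) on \(B\). Then \(k^1=k\) and \(k^\ell=0\) for \(\ell>n\), so
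\[
\xi(S^*)=\sum_{\ell\le n}\big[W(k^\ell)-W(k^{2\ell})\big].
\]
Define
\[
L_\ell=(n/\ell)^D,\qquad s_\ell=\frac1{\ell L_\ell}\sum_{B\sim B'}|k_B-k_{B'}|,
\]
where the sum runs over \(\ell\)-blocks. There are at most \(L_\ell\) such blocks, and \(s_\ell\) is the mean slope of \(k\) at scale \(\ell\).

Suppose that \(1+s_\ell\le t\). Each \(2\ell\)-block is a connected union of at most \(3^D\) blocks of scale \(\ell\), and rounding causes errors of order \(\ell\). Writing \(k^\ell_B\) and \(k^{2\ell}_B\) for the values on \(B\), we thus have
\[
\sum_{B\sim B'}\frac{|k^\ell_B-k^\ell_{B'}|}{\ell}+\sum_B\frac{|k^\ell_B-k^{2\ell}_B|}{\ell}\lesssim tL_\ell,
\]
and all the summands are integers. As in Step 1, at most \(\exp(C(tL_\ell+\log n))\) pairs \((k^\ell,k^{2\ell})\) occur. The variance of \(W(k^\ell)-W(k^{2\ell})\) is \(|k^\ell-k^{2\ell}|_1\lesssim t\ell n^D\). By (i), we get for all \(S\) at once
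\begin{equation}\label{eq:scales}
|\xi(S^*)|\lesssim n^D\sum_{\ell\le n}w_\ell(1+s_\ell),\qquad w_\ell=\ell^{(1-D)/2}+\Big(\frac{\ell\log n}{n^D}\Big)^{1/2}.
\end{equation}

\textit{Step 3: summation.} Averaging over coordinate paths from \(B\) to \(B'\) gives
\[
|k_B-k_{B'}|\lesssim\ell^{1-D}\sum_{p\sim q\ \text{in}\ B\cup B'}|k_p-k_q|.
\]
Hence \(s_\ell\lesssim n^{-D}\sum_{p\sim q}|k_p-k_q|\lesssim Y^{1/2}\), by Cauchy--Schwarz and \eqref{eq:elastic}. The sum of the \(w_\ell\) is bounded for \(D\ge2\), and it is \(O(\log n)\) for \(D=1\). This proves the second and fourth cases of \eqref{eq:chain}.

Finally, let \(d=\beta=2\). Then \(m(q)\gtrsim|q|^{-3}\) for integers \(q\ne0\), and Jensen's inequality and \eqref{eq:elastic} give
\[
\sum_\ell s_\ell^2\lesssim\frac1n\sum_\ell\ell^{-3}\sum_{|p-q|\le4\ell}(k_p-k_q)^2\lesssim\frac1n\sum_{p\ne q}\frac{(k_p-k_q)^2}{|p-q|^3}\lesssim Y.
\]
Since \(\sum_\ell w_\ell^2\lesssim\log n\), the third case follows from \eqref{eq:scales}.
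\end{proof}

\section{Formation of giant flocks}\label{s:giant}
We can now prove the positive part of Result \ref{res:1}.

\begin{thm}[Giant flocks]\label{thm:giant}
Consider \eqref{eq:CS} with the data \eqref{eq:data}.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Suppose that \(d=1\) and \(\beta<5/4\), or \(d=2\) and \(\beta<2\), or \(d\ge3\) and \(\beta\le1+d/2\). Then \(M_n\to1\) in probability for every \(K>0\).
\item Suppose that \(d=\beta=2\), or that \(d\ge3\) and \(\beta\in(0,\infty]\). Then there is \(C=C(d,\phi)\) such that \(\Prob(M_n\ge1-C/K)\to1\) for every \(K>0\).
\end{enumerate}
\end{thm}
\begin{proof}
Let \(S\) be a sublevel set of \(u\), and let \(\theta=|S|/N\). Since momentum is conserved, \(u(S)\le\theta u(\Lambda)=\theta\xi(\Lambda)\). Proposition \ref{prp:cut}(a) then gives
\[
Kn^D(Y-1)=u(S)-\xi(S)\le|\xi(\Lambda)|+|\xi(S)|.
\]
We apply Proposition \ref{prp:field} to \(S\) and to \(\Lambda\), noting that \(Y(\Lambda)=1\). With probability tending to one, all sublevel sets satisfy the following.
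\begin{itemize}
\item If \(d=1\), then \(K(Y-1)\lesssim Y^{3/4}\sqrt{\log n}+\sqrt{n\log n}\). Hence \(Y\le C_K\sqrt{n\log n}\).
\item If \(d=2\), then \(K(Y-1)\lesssim Y^{3/4}+Y^{1/2}\log n\). Hence \(Y\le C_K(\log n)^2\).
\item If \(d=\beta=2\), then \(K(Y-1)\lesssim Y+\log n\). Hence \(Y-1\lesssim K^{-1}\log n\) for large \(K\).
\item If \(d\ge3\), then \(K(Y-1)\lesssim Y^{3/4}\). Hence \(Y\le C_K\), and \(Y-1\lesssim K^{-1}\) for large \(K\).
\end{itemize}
By \eqref{eq:iso} we have \(\theta(1-\theta)\lesssim(Y-1)/\lambda_n\). So all sublevel sets satisfy \(\theta(1-\theta)\le\varepsilon\), where \(\varepsilon=o(1)\) in case (a) and \(\varepsilon=C/K\) in case (b). In (b) we may assume that \(K\) is large, since otherwise the assertion is empty for a suitable \(C\).

Every sublevel set thus has \(\theta\le2\varepsilon\) or \(\theta\ge1-2\varepsilon\). As the sublevel sets increase from \(\emptyset\) to \(\Lambda\), some level set of \(u\) contains at least \((1-4\varepsilon)N\) agents. By Proposition \ref{prp:cut}(c), it is almost surely a flock.
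\end{proof}

\section{Fragmentation on the line and in the plane}\label{s:fragment}
From now on constants may also depend on \(K\). We write \(\Lambda_b=\{(a,p)\in\Lambda:a\le b\}\).

\begin{thm}[Fragmentation]\label{thm:fragment}
Suppose that \(d=1\) and \(\beta\in[5/4,\infty]\), or that \(d=2\) and \(\beta\in(2,\infty]\). Then for all \(K>0\) and \(\varepsilon>0\),
\[
\liminf_{n\to\infty}\Prob(M_n\le\varepsilon)>0.
\]
\end{thm}

In these cases a flat cut has capacity \(O(\sqrt N)\), so a typical fluctuation of the momentum is comparable to what the cut can carry. This alone does not prove the theorem, because the excess momentum could be carried off by a few agents near the boundary. The next result excludes this. It says that a cut placed anywhere in the box can be nearly as favorable as the best cut.

\begin{prp}\label{prp:anywhere}
Under the assumptions of Theorem \ref{thm:fragment}, let \(0<\delta<1/10\). There is \(C_\delta>0\) such that, for large \(n\), the following holds with probability at least \(1/2\). For every \(b\in[0,n]\) there is \(T\subset\Lambda\) with
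\[
T\sd\Lambda_b\subset\{|a-b|\le3\delta n\},\qquad H(T)\le\min_{S\subset\Lambda}H(S)+C_\delta\sqrt N.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:fragment}]
Let \(A=C_\delta/\delta^2\) and \(f_{(a,p)}=Aa/(n\sqrt N)\), so that \(|f|_2\le A\). Let \(\tilde u\) be the limit velocities for the data \(\xi+f\), and suppose that \(\xi\) lies in the event of Proposition \ref{prp:anywhere}.

Take \(b\in[0,n]\) and \(h=Ab/(n\sqrt N)\), and let \(S\) be \(\{\tilde u<h\}\) or \(\{\tilde u\le h\}\). By Proposition \ref{prp:cut}(b), \(S\) minimizes
\[
H(S)+\sum_{i\in S}(f_i-h)=H(S)+\frac A{n\sqrt N}\sum_{(a,p)\in S\sd\Lambda_b}|a-b|+\text{const}.
\]
At most \(7\delta N\) sites have \(|a-b|\le3\delta n\). Comparison with \(T\) therefore gives
\[
\sum_{(a,p)\in S\sd\Lambda_b}|a-b|\le21\delta^2nN+\frac{C_\delta}AnN=22\delta^2nN,
\]
and so \(|S\sd\Lambda_b|\le7\delta N+\frac{22}3\delta N\le15\delta N\). It follows that each level set of \(\tilde u\) with value in \([0,A/\sqrt N]\) has at most \(30\delta N\) elements. Taking \(b=0\) and \(b=n\) gives the same bound for all other level sets.

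Let \(\mathcal E\subset\R^\Lambda\) be the set of data for which \(M_n\le30\delta\). We have shown that \(\Prob(\xi+f\in\mathcal E)\ge1/2\). The density of the law of \(\xi+f\) with respect to that of \(\xi\) has second moment \(\exp(|f|_2^2)\). By Cauchy--Schwarz, \(\Prob(\xi\in\mathcal E)\ge\frac14\exp(-A^2)\).
\end{proof}

\subsection{The line}
Let \(d=1\). By \eqref{eq:pack} and Young's inequality, with probability tending to one,
\begin{equation}\label{eq:line}
H(S)\ge\xi(\Lambda_{|S|})-\varepsilon_n\quad\text{for all }S\subset\Lambda,\qquad\varepsilon_n=C(\log n)^2.
\end{equation}
For \(\beta\ge5/4\) we have \(J(r)\lesssim r^{-3/2}\) when \(r\ge1\), so \(\Capa(\Lambda_b)\le\sum_{r=1}^nrJ(r)\lesssim\sqrt n\). Kolmogorov's maximal inequality gives \(\max_b|\xi(\Lambda_b)|\le2\sqrt n\) with probability at least \(3/4\). Hence Proposition \ref{prp:anywhere} holds with \(T=\Lambda_b\).

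\subsection{The plane}
Let \(d=2\) and \(\beta>2\). Flat cuts are no longer good enough, since a cut can lower its energy by bending on every scale, cf.\ \cite{OPW}. We compare with a problem on an infinite strip, which has an exact shear invariance.

\subsubsection{Cuts in the strip}
Let \(\Sigma=\Z\times P\) and \(\Sigma_0=\{(a,p)\in\Sigma:a\le0\}\), and extend \(\xi\) to independent standard Gaussians on \(\Sigma\). We consider sets \(S\subset\Sigma\) for which \(S\sd\Sigma_0\) is finite. Their heights and momentum are
\[
k_p=|S_p\setminus\Sigma_0|-|(\Sigma_0)_p\setminus S|,\qquad\xi[S]=\xi(S\setminus\Sigma_0)-\xi(\Sigma_0\setminus S).
\]
We define \(I_p\) and \(S^*=\{a\le k_p\}\) as before, and let \(\Capa_\Sigma\) be the capacity with \(\Sigma\) in place of \(\Lambda\). For finite \(\beta\) we have \(J(a,q)\lesssim|(a,q)|^{1-2\beta}\) when \(a\ge1\). Since \(\beta>2\), it follows that
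\begin{equation}\label{eq:moments}
\kappa\coloneqq\Capa_\Sigma(\Sigma_0)\lesssim n,\qquad\sum_{q\in\Z}(1+q^2)m(q)<\infty.
\end{equation}
The same is clearly true for \(\beta=\infty\).

\begin{lem}\label{lem:exact}
With \(\mu_p=\sum_{q\in P}m(p-q)\), we have
\[
\Capa_\Sigma(S)=\kappa+Q(k)+\sum_p\mu_pI_p,\qquad Q(k)=\frac14\sum_{p,q\in P}m(p-q)(k_p-k_q)^2.
\]
\end{lem}
\begin{proof}
The identity holds for \(\Sigma_0\). We show that adding a site \(i=(a,p)\) to \(S\) changes both sides by
\begin{equation}\label{eq:add}
\sum_{q\ne p}m(p-q)\big(a-k_q-\tfrac12\big)+m(0)(a-k_p-1).
\end{equation}
On the right-hand side, \(I_p\) changes by \(a-k_p-1\) and \(Q\) by \(\sum_{q\ne p}m(p-q)(k_p-k_q+\frac12)\), which gives \eqref{eq:add}.

The left-hand side changes by \(\sum_{j\notin S\cup\{i\}}J(j-i)-\sum_{j\in S}J(i-j)\). A lane \(q\ne p\) that is filled exactly up to \(a\) contributes \(-J(0,p-q)=-m(p-q)/2\). Lane \(p\), if filled exactly up to \(a-1\), contributes zero. By \eqref{eq:Jm}, removing any site of lane \(q\) from \(S\) increases the contribution by \(m(p-q)\). This gives \eqref{eq:add} again.
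\end{proof}

We add a weak confinement and set
\[
\Qc(k)=KQ(k)+n^{-2}|k|_2^2,\qquad G(S)=\Qc(k)+K\sum_p\mu_pI_p+\xi[S].
\]
Let \(\Qc(\cdot,\cdot)\) be the inner product on \(\R^P\) associated with \(\Qc\). Let \(g\) be the minimum of \(G\), and let \(g_\delta\) be its minimum under the constraint \(S\sd\Sigma_0\subset\{|a|\le\delta n\}\).

\begin{lem}[Cost of confinement]\label{lem:confine}
For large \(n\), we have \(\Var g+\Var g_\delta\lesssim n^2\) and \(\E g_\delta\le\E g+C_\delta n\).
\end{lem}
\begin{proof}
\textit{Step 1: the minimizer.} The variable \(Z=\sup_{(a,p)\in\Sigma}|\xi_{(a,p)}|(n+|a|)^{-1/4}\) has moments of all orders, bounded uniformly in \(n\). In lane \(p\), the set \(S\sd\Sigma_0\) has at most \(|k_p|+2\sqrt{I_p}\) sites, all with \(|a|\le|k_p|+I_p+1\). Hence \(\xi[S]\) grows at most like the power \(3/2\) of the quantities \(|k_p|+\sqrt{I_p}\), while the rest of \(G\) grows quadratically. Thus \(G\) has an almost surely unique minimizer, and for fixed \(n\) the size of its difference from \(\Sigma_0\) is bounded by a polynomial in \(Z\). In the rest of the proof, \(S\) denotes this minimizer and \(k\) its heights.

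If \(I_p>0\), let \(r_p\) be the distance from the lowest vacant site to the highest occupied site of lane \(p\). Otherwise put \(r_p=0\). Exchanging these two sites preserves \(k\) and lowers \(I_p\) by \(r_p\). Minimality gives \(K\mu_pr_p\le2Z(n+|k_p|+r_p)^{1/4}\). Since \(\mu_p\ge m(0)\), we obtain
\begin{equation}\label{eq:rp}
r_p\lesssim Z^2+\sqrt{n+|k_p|}.
\end{equation}
All sites of \(S_p\sd S_p^*\) lie within distance \(r_p\) of \(k_p\).

The gradient of \(g\) with respect to \(\xi\) has squared norm \(|S\sd\Sigma_0|\). We apply the Gaussian Poincar\'e inequality to the minima over finite windows and pass to the limit by dominated convergence. This gives
\begin{equation}\label{eq:poincare}
\sigma^2\coloneqq\Var g\le\E|S\sd\Sigma_0|\lesssim n^2+\sum_p\E|k_p|<\infty.
\end{equation}
In the same way, \(\Var g_\delta\le(2\delta n+1)n\).

\textit{Step 2: shearing.} For \(s\in\Z^P\), the field \(\xi^s_{(a,p)}=\xi_{(a+s_p,p)}\) has the same law as \(\xi\). Define \(G^s\), \(g^s\) and \(g^s_\delta\) using this field. The set \(S-s=\{(a-s_p,p):(a,p)\in S\}\) has heights \(k-s\) and the same numbers of inversions as \(S\). Therefore
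\begin{equation}\label{eq:shear}
g^s\le G^s(S-s)=g-2\Qc(k,s)+\Qc(s)-\xi[\Sigma_0+s].
\end{equation}

We extend this to real shifts by random rounding. Let \(s\in\R^P\) satisfy \(\Qc(s)=t^2n\) with \(t\ge1\), so that \(|s|_1\le tn^2\). Apply \eqref{eq:shear} to \(s^\omega=(\lfloor s_p+\omega\rfloor)_p\) and average over \(\omega\in[0,1]\). The mean of \(s^\omega\) is \(s\). By \eqref{eq:moments}, the mean of \(\Qc(s^\omega)\) is at most \(\Qc(s)+Cn\). Also, \(\xi[\Sigma_0+s^\omega]\) has variance at most \(2tn^2\), and \(g-g^{s^\omega}\) has \(L^2\)-norm at most \(2\sigma\). We conclude that
\[
2\Qc(k,s)\le t^2n+Cn+X,\qquad\|X\|_{L^2}\le2\sigma+\sqrt{2t}\,n.
\]
For large \(t\), Chebyshev's inequality gives \(\Prob(\Qc(k,s)>t^2n)\lesssim(1+\sigma^2/n^2)t^{-3}\). By homogeneity, and by replacing \(s\) with \(-s\),
\begin{equation}\label{eq:tail}
\Prob\Big(|\Qc(k,s)|>t\sqrt{n\Qc(s)}\Big)\lesssim\Big(1+\frac{\sigma^2}{n^2}\Big)t^{-3}\qquad\text{for all }s\in\R^P,\ t>0.
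\end{equation}

\textit{Step 3: tightness.} Every \(w\in\R^P\) satisfies
\[
w_p^2\lesssim n\Qc(w),\qquad(w_p-w_q)^2\lesssim|p-q|\Qc(w).
\]
By the Riesz representation theorem, \(k_p\) and \(k_p-k_q\) therefore have the form \(\Qc(k,s)\) with deterministic \(s\), where \(\Qc(s)\lesssim n\) and \(\Qc(s)\lesssim|p-q|\) respectively. Thus \eqref{eq:tail} gives \(\E|k_p|\lesssim n(1+\sigma^2/n^2)^{1/3}\). Inserting this in \eqref{eq:poincare}, we find \(\sigma\lesssim n\). A second application of \eqref{eq:tail} gives
\[
\E|k_p|\lesssim n,\qquad\E|k_p-k_q|^{5/2}\lesssim(n|p-q|)^{5/4}.
\]
By Kolmogorov's criterion, the piecewise linear interpolations of \(p/n\mapsto k_p/n\), extended as constants on \([0,1/n]\), are tight in \(C([0,1])\).

\textit{Step 4: flattening.} By tightness there are Lipschitz functions \(\gamma_1,\dots,\gamma_L\), depending on \(\delta\) but not on \(n\), such that with probability at least \(3/4\) one of them satisfies
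\[
\max_p|k_p-n\gamma_l(p/n)|\le\delta n/2.
\]
On this event, \eqref{eq:rp} shows that \(\max_pr_p/n\to0\) in probability. For each large \(n\), there is hence a deterministic \(l\) such that the shift \(s_p=\lfloor n\gamma_l(p/n)\rfloor\) satisfies
\[
\Prob\big((S-s)\sd\Sigma_0\subset\{|a|\le\delta n\}\big)\ge\frac1{2L}.
\]
On the latter event, \(g^s_\delta\le G^s(S-s)\). We have \(\Qc(s)\le C_\delta n\) by \eqref{eq:moments}, and \(|s|_1\le C_\delta n^2\). The identity in \eqref{eq:shear}, together with \eqref{eq:tail} and Chebyshev's inequality, now shows that \(g^s_\delta\le g+C_\delta n\) with probability at least \(1/(4L)\). Both variables have variance \(O(n^2)\), so \(\E g_\delta=\E g^s_\delta\le\E g+C_\delta n\) after enlarging \(C_\delta\).
\end{proof}

\subsubsection{Return to the box}
\begin{proof}[Proof of Proposition \ref{prp:anywhere} for \(d=2\)]
For \(S\subset\Lambda\), put \(\hat S=S\cup\Sigma_0\). A pair that contributes to \(\Capa_\Sigma(\hat S)\) but not to \(\Capa(S)\) crosses the flat cut at \(a=0\) or the one at \(a=n\). Hence \(\Capa_\Sigma(\hat S)\le\Capa(S)+2\kappa\). The heights lie in \([0,n]\), so Lemma \ref{lem:exact} gives \(G(\hat S)\le H(S)+K\kappa+n\). Consequently,
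\begin{equation}\label{eq:lower}
\min_{S\subset\Lambda}H(S)\ge g-Cn.
\end{equation}

Next, let \(b\) be an integer with \(\delta n<b\le(1-\delta)n\), regarded as a constant shift. Let \(S'\) attain \(g^b_\delta\), and put \(T=(S'+b)\cap\Lambda\). Then \(T\sd\Lambda_b\subset\{|a-b|\le\delta n\}\) and \(\Capa(T)\le\Capa_\Sigma(S')\). By Lemma \ref{lem:exact},
\begin{equation}\label{eq:upper}
H(T)\le g^b_\delta+K\kappa+\xi(\Lambda_b).
\end{equation}
Choose \(O(1/\delta)\) such integers so that every point of \([0,n]\) is within \(2\delta n\) of one of them. By Lemma \ref{lem:confine} and Chebyshev's inequality, with probability at least \(1/2\) we have \(g^b_\delta+\xi(\Lambda_b)\le g+C_\delta n\) for all of them. Since \(\sqrt N=n\), the claim follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

Theorems \ref{thm:giant} and \ref{thm:fragment} together prove Result \ref{res:1}.

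\section{Sticky dynamics in the fragmented regime}\label{s:sticky}
We now describe how the group breaks up when \(d=1\) and \(\beta>5/4\). Let \(B\) be a Brownian motion on \([0,1]\), and realize the data as
\[
\xi_i=\sqrt n\,\big(B(i/n)-B((i-1)/n)\big).
\]
Let \(x_{(1)}\le\dots\le x_{(n)}\) be the ordered positions, and define their rescaled quantile function by
\[
X^n_\tau(\omega)=\frac1n\,x_{(\lceil\omega n\rceil)}(n^{3/2}\tau),\qquad0<\omega\le1.
\]
We write \(F^{**}\) for the lower convex envelope of a function \(F\). For the pressureless Euler system, the sticky solution with initial quantile function \(\bar X\) and Lagrangian velocity \(\bar V\) has primitive \(\big(\int_0^{\,\cdot}(\bar X+\tau\bar V)\big)^{**}\), see \cite{BG,NS}. The limit below is this solution for uniform density and \(\bar V=B'\).

\begin{thm}[Sticky limit]\label{thm:sticky}
Let \(d=1\), \(\beta\in(5/4,\infty]\) and \(K>0\), and put \(F_\tau(\omega)=\omega^2/2+\tau B(\omega)\).
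\begin{enumerate}[label={\upshape(\alph*)}]
\item In probability,
\[
\sup_{\tau\ge0}\ \sup_{0\le\omega\le1}\ \frac1{1+\tau}\Big|\int_0^\omega X^n_\tau-F_\tau^{**}(\omega)\Big|\to0.
\]
\item The flock sizes, divided by \(n\) and ranked, converge in \(\ell^1\) in probability to the ranked lengths of the components of \(\{B>B^{**}\}\). This limit has the Poisson--Dirichlet law with parameter one.
\end{enumerate}
\end{thm}

We use the following fact from \cite{PU}, see also \cite{Su}. Almost surely, the open set \(\{B>B^{**}\}\) has full measure in \([0,1]\), and \(B^{**}\) has distinct slopes on its components. The ranked lengths of the components have the stated Poisson--Dirichlet law.

\begin{proof}
For \(0\le k\le n\), let \(W_k=\xi(\Lambda_k)=\sqrt nB(k/n)\) and
\[
U_k(t)=\sum_{i\le k}x_{(i)}(t)=\min_{|S|=k}\sum_{i\in S}x_i(t).
\]
The sequence \(U(t)\) is convex, and \(U_k(0)=k(k+1)/2\). Fix \(\eta\in(0,1)\) and put \(\kappa_\eta=\sum_{r=1}^nrJ(\eta r/2)\). Then \(\Capa(\Lambda_k)\le\kappa_\eta\), and \(\kappa_\eta=o(\sqrt n)\) because \(\beta>5/4\). We work on the event \eqref{eq:line}.

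(a) By \eqref{eq:momentum} with \(S=\Lambda_k\), we have \(U_k(t)\le U_k(0)+t(W_k+K\kappa_\eta)\). Convexity then gives
\begin{equation}\label{eq:Uup}
U(t)\le(U(0)+tW)^{**}+tK\kappa_\eta.
\end{equation}
For the lower bound we use a barrier. Fix \(T>0\), let \(L=\varepsilon_n+K\kappa_\eta+1\), and define for \(0\le t\le T\)
\[
\Gamma(t)=\Big(1-\frac tT\Big)U(0)+\frac tT\Big[\big((1-\eta)U(0)+TW\big)^{**}+\eta U(0)\Big]-tL-1.
\]
Then \(\dot\Gamma_k\le W_k-L\). Moreover, \(\Gamma(t)-\eta U(0)\) is convex, so the increments \(\gamma_k=\Gamma_k-\Gamma_{k-1}\) satisfy \(\gamma_{k+1}-\gamma_k\ge\eta\).

We claim that \(U>\Gamma\) on \([0,T]\). This holds at \(t=0\). Suppose that it first fails at time \(t\) and index \(k\), and let \(S\) consist of \(k\) leftmost agents at that time. Then \(\sum_{i\in S}x_i-\Gamma_k\) is positive before \(t\) and vanishes at \(t\), so \(v(S)\le W_k-L\).

On the other hand, \(U\ge\Gamma\) at time \(t\), with equality at \(k\). For all \(r\ge1\) for which the indices make sense, this gives
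\[
x_{(k+r)}\ge\frac{U_{k+r}-U_k}r\ge\gamma_{k+1}+\frac{\eta(r-1)}2,\qquad
x_{(k+1-r)}\le\frac{U_k-U_{k-r}}r\le\gamma_k-\frac{\eta(r-1)}2.
\]
Thus \(x_{(j)}-x_{(i)}\ge\eta(j-i)/2\) whenever \(i\le k<j\). Now \eqref{eq:momentum} and \eqref{eq:line} yield
\[
v(S)\ge W_k-\varepsilon_n-K\kappa_\eta=W_k-L+1,
\]
a contradiction. Since \(0\le U(0)\le n^2\), the claim at \(t=T\) gives
\begin{equation}\label{eq:Ulow}
U(T)\ge(U(0)+TW)^{**}-\eta n^2-TL-1.
\end{equation}
Take \(t=T=n^{3/2}\tau\) in \eqref{eq:Uup} and \eqref{eq:Ulow}, divide by \(n^2\), and interpolate linearly in \(\omega=k/n\). The convex envelope is a contraction in the uniform norm, and \(L=o(\sqrt n)\). Letting \(n\to\infty\) and then \(\eta\to0\) proves (a).

(b) Let \(V_k\) be the sum of the \(k\) smallest \(u_i\). This sequence is convex, and its linear pieces correspond to the flocks. By Proposition \ref{prp:cut}(a), \(V_k\le W_k+K\kappa_\eta\), and so \(V\le W^{**}+K\kappa_\eta\). At the endpoints of the linear pieces, the equality case and \eqref{eq:line} give \(V_k\ge W_k-\varepsilon_n\). By convexity of \(W^{**}\), it follows that \(V\ge W^{**}-\varepsilon_n\) everywhere.

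Hence \(n^{-1/2}V_{\lfloor\omega n\rfloor}\to B^{**}(\omega)\) uniformly, and \(W_k-W_k^{**}=o(\sqrt n)\) uniformly over the endpoints of the linear pieces. With probability tending to one, a given compact subinterval of a component of \(\{B>B^{**}\}\) therefore contains no rescaled endpoint. The corresponding agents lie in one flock, whose velocity multiplied by \(\sqrt n\) converges to the slope of \(B^{**}\) on that component. Distinct components have distinct slopes, so they give distinct flocks. As the lengths of the components sum to one, (b) follows.
\end{proof}

\begin{rem}[Euler scaling]
The proof of (a) also applies to deterministic, uniformly bounded \(\xi_i\). In that case \eqref{eq:inv} and \eqref{eq:elastic} give \eqref{eq:line} with \(\varepsilon_n=O(1)\), and \(\kappa_\eta=o(n)\) as soon as \(\beta>1\). Suppose that \(W_{\lfloor\omega n\rfloor}/n\to A(\omega)\) uniformly. Then \eqref{eq:Uup} and \eqref{eq:Ulow} show that, with space and time both scaled by \(n\), the system converges for all times to the sticky solution with primitive \((\omega^2/2+\tau A)^{**}\). The microscopic velocities need not be locally aligned, and the convergence holds beyond the formation of shocks.
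\end{rem}

\end{document}
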